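\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\title{Polynomial Lyapunov Functions on Bounded Regions\\
Can Be Obtained by Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Peet's theorem that an ordinary
differential equation which is exponentially stable on a ball in $\R^n$ has
a polynomial Lyapunov function on that ball. For large $T$, the time-$T$
solution map moves the whole ball into a region where the vector field is
nearly linear, and it sends trajectories to trajectories. We replace this
one map by a polynomial map $p$. The required function is then $p^TQp$,
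where $Q$ solves a Lyapunov equation for the linearized system. No converse
Lyapunov function for the nonlinear system is needed, and no derivative
beyond the first appears. The proof applies to every continuously
differentiable vector field, produces a sum of $n$ squares, and attains any
decay rate smaller than the given one.
\end{abstract}

\section{Introduction}

Lyapunov's linearization method dates from 1892~\cite{lyapunov}. It concerns
a system
\[
    \dot x(t)=f(x(t)),\qquad f:\R^n\to\R^n,\qquad f(0)=0,
\]
and shows that a quadratic Lyapunov function for the linearized system also
works for the nonlinear system close to the origin. A modern account is
given by Khalil~\cite[Section~4.3]{khalil}. On larger regions one looks for
polynomials of higher degree, for instance by the sum-of-squares method of
Papachristodoulou and Prajna~\cite{pp02}. Such a search can succeed only if
a polynomial Lyapunov function exists. Asymptotic stability does not
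guarantee this, even for homogeneous polynomial systems, as Liu and
Fitzsimmons~\cite{liu} have shown.

Peet~\cite{peet} proved that exponential stability on a ball does guarantee
it when $f$ has $n+2$ continuous derivatives. His proof takes a smooth
Lyapunov function from a converse theorem, rebuilds it from $2^n$ mixed
partial derivatives, and approximates each of these in a norm with weight
$1/x^Tx$. The weight addresses the central difficulty, which is that the
margins in the Lyapunov inequalities vanish at the origin. The argument can
be shortened by approximating the smooth function together with its Hessian
and deleting the affine part of the result, but this still requires the
converse theorem and second derivatives.

Later proofs work inside the converse Lyapunov function
$\int_0^T|\phi_t(x)|^2\,dt$, where $\phi_t$ is the solution map. Peet and
Papachristodoulou~\cite{pp12} replace $\phi_t$ by Picard iterates. Zhao,
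Zhao and Gan~\cite[Section~4]{zhao} replace it by Bernstein polynomials,
corrected to vanish at the origin. Both papers treat polynomial $f$ and
obtain degree bounds, which we do not pursue. The second argument also
applies to the vector fields of Peet's theorem, and it is the simplest proof
we know in the literature. Even with the degree bounds removed, it must
approximate the whole family of maps $\phi_t$, $0\le t\le T$, uniformly in
$t$. It must then compare the gradients of two integrals of squares, using a
bound on the Jacobian of $\phi_t$, and add a quadratic term to obtain
positivity.

The main result of this paper is Theorem~\ref{thm:main}, which contains
Peet's theorem and is proved without those steps. We approximate only the
final map $\phi_T$, by means of Lemma~\ref{lem:approx}.
Proposition~\ref{prop:linear} then shows, by the triangle inequality, that
the resulting polynomial map nearly satisfies the linearized equation on the
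entire ball. At that point Lyapunov's local computation finishes the proof.
The only outside results used are the uniform Weierstrass theorem and the
differentiability of solutions with respect to initial data.

The individual ideas have earlier sources. Lemma~\ref{lem:approx} is a
standard approximation fact, and its two estimates are those applied to the
solution map in~\cite[(18)--(19)]{zhao}. Transporting local information
along trajectories underlies the methods of Genesio, Tartaglia and
Vicino~\cite{genesio} and of Chiang and Thorp~\cite{chiang} for estimating
stability regions, as well as the extension of a local linearization to the
basin of attraction by Lan and Mezi\'c~\cite{lan}. Lyapunov candidates are
built from approximate Koopman eigenfunctions, which are approximate
linearizing coordinates, by Mauroy and Mezi\'c~\cite{mauroy} and by Giesl et
al.~\cite{giesl}. Our contribution is to observe that $\phi_T$ itself
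linearizes the system well enough to prove Peet's theorem, so that neither
an exact linearization nor a converse theorem is required.

\section{Notation and Background}

We write $|x|$ for the Euclidean norm, $\norm{M}$ for the induced matrix
norm, and $B_r$ for the closed ball $\{x\in\R^n:|x|\le r\}$. The Jacobian
matrix of a map $F$ is $DF$, and its $i$th column is $\partial_iF$. A map is
called polynomial when its components are polynomials. Convolution is
written $(\rho*g)(x)=\int\rho(z)g(x-z)\,dz$.

We use the Weierstrass theorem in the following form, which says nothing
about derivatives; see Rudin~\cite[Theorem~7.32]{rudin}.

\begin{thm}\label{thm:weierstrass}
A continuous real function on a compact subset of $\R^n$ is a uniform limit
of polynomials.
\end{thm}

Let $f:\R^n\to\R^n$ be $C^1$ with $f(0)=0$, and put $A=Df(0)$. We denote by
$\phi_t(x)$ the value at time $t$ of the solution of $\dot x=f(x)$ which
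starts at $x$. The next result can be found in
Hartman~\cite[Chapter~V]{hartman}.

\begin{thm}\label{thm:flow}
The map $(t,x)\mapsto\phi_t(x)$ has an open domain and is $C^1$. Its
Jacobian $M(t)=D\phi_t(x)$ with respect to $x$ solves
$\dot M=Df(\phi_t(x))M$ with $M(0)=I$.
\end{thm}

Setting $x=0$ in this equation, and differentiating
$\phi_t(\phi_s(x))=\phi_{t+s}(x)$ at $s=0$, we obtain respectively
\begin{equation}\label{eq:flow}
    D\phi_t(0)=e^{tA},\qquad D\phi_t(x)f(x)=f(\phi_t(x)).
\end{equation}
The stability hypothesis is the one in~\cite{peet}: for some
$\mu,\delta,r>0$, the solutions starting in $B_r$ exist for all $t\ge0$ and
satisfy
\begin{equation}\label{eq:stable}
    |\phi_t(x)|\le\mu e^{-\delta t}|x|
    \qquad\text{for } x\in B_r,\ t\ge0.
\end{equation}
Taking $t=0$ shows that $\mu\ge1$.

\section{Approximation of Differentiable Maps}

A uniform approximation need not have accurate derivatives. Averaging it
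against a smooth kernel repairs this, because the derivative can be moved
onto the kernel. The average of a polynomial is again a polynomial, and so
we obtain the following lemma.

\begin{lem}\label{lem:approx}
Let $F$ be a $C^1$ map from a neighborhood of $B_r$ to $\R^n$ with $F(0)=0$.
For every $\sigma>0$ there is a polynomial map $p$ such that, for all
$x\in B_r$,
\[
    \norm{Dp(x)-DF(x)}\le\sigma,\qquad |p(x)-F(x)|\le\sigma|x|.
\]
\end{lem}

\begin{proof}
Let $\rho\ge0$ be a smooth function of integral $1$ supported in $B_h$. Fix
$h>0$ so small that $F$ is $C^1$ near $B_{r+h}$ and, by uniform continuity
of $DF$, that $\norm{\rho*DF-DF}\le\sigma/2$ on $B_r$. If $q$ is a
polynomial map, then so is $\rho*q$, and integration by parts gives
\begin{equation}\label{eq:parts}
    \partial_i(\rho*q)-\rho*\partial_iF=(\partial_i\rho)*(q-F)
    \qquad\text{on } B_r.
\end{equation}
By Theorem~\ref{thm:weierstrass}, we can therefore take $q$ so close to $F$
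on $B_{r+h}$ that $\norm{D(\rho*q)-\rho*DF}\le\sigma/2$ on $B_r$. Then
$p=\rho*q-(\rho*q)(0)$ satisfies the first inequality. Since $p(0)=F(0)$,
the second follows by integrating along the segment from $0$ to $x$.
\end{proof}

\section{Approximate Linearization by Polynomials}

Lyapunov's method is local because the estimate $|f(x)-Ax|\le\eta|x|$, with
$\eta$ small, is available only near the origin. In this section we obtain
the same estimate on all of $B_r$, with a polynomial $p(x)$ in the role of
the state. The idea is to look ahead. If $x(t)$ is a solution, then so is
$\phi_T(x(t))$, and for large $T$ the second solution is close to the
origin. Thus $\phi_T$ has the desired property, and it remains to check that
the approximation of Lemma~\ref{lem:approx} inherits it.

\begin{prop}\label{prop:linear}
Let $f$ be $C^1$ with $f(0)=0$, and assume \eqref{eq:stable}. For every
$\eta>0$ there are a polynomial map $p:\R^n\to\R^n$ and constants $a,b>0$
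such that, for all $x\in B_r$,
\[
    a|x|\le|p(x)|\le b|x|,\qquad |Dp(x)f(x)-Ap(x)|\le\eta|p(x)|.
\]
\end{prop}

\begin{proof}
Let $L$ bound $\norm{Df}$ on $B_{\mu r}$, so that $\norm{A}\le L$ and
$|f(y)|\le L|y|$ for $y\in B_{\mu r}$. Put
$\epsilon=\min\{1/2,\ \eta/(4L+2)\}$. All estimates below are for
$x\in B_r$.

We have $f(y)-Ay=o(|y|)$ as $y\to0$. By \eqref{eq:stable}, we can thus
choose $T$ so large that $F=\phi_T$ satisfies
\[
    |f(F)-AF|\le\epsilon|F|.
\]
Solutions from $B_r$ stay in $B_{\mu r}$, so
$\frac{d}{dt}|\phi_t(x)|^2\ge-2L|\phi_t(x)|^2$. With $c=e^{-LT}$, this and
\eqref{eq:stable} give
\[
    c|x|\le|F(x)|\le\mu|x|.
\]
By Theorem~\ref{thm:flow}, $F$ is $C^1$ near $B_r$. Lemma~\ref{lem:approx}
with $\sigma=\epsilon c$ now provides a polynomial map $p$ with
\[
    |p-F|\le\epsilon|F|,\qquad |(Dp-DF)f|\le\epsilon L|F|.
\]
In particular $|F|/2\le|p|\le2|F|$, so we may take $a=c/2$ and $b=2\mu$.
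Finally, $DF\,f=f(F)$ by \eqref{eq:flow}, and hence
\begin{align*}
    |Dp\,f-Ap|&\le|(Dp-DF)f|+|f(F)-AF|+|A(F-p)|\\
    &\le(2L+1)\epsilon|F|\le\eta|p|.\qedhere
\end{align*}
\end{proof}

\section{Lyapunov Stability}

We can now carry out Lyapunov's computation with $p(x)$ in place of $x$. The
result is the main theorem of~\cite{peet}, with the assumption
$f\in C^{n+2}$ weakened to $f\in C^1$ and with the decay rate and the form
of the polynomial added to the conclusion.

\begin{thm}\label{thm:main}
Let $f:\R^n\to\R^n$ be $C^1$ with $f(0)=0$, and assume that
\eqref{eq:stable} holds with constants $\mu,\delta,r>0$. For every
$\lambda\in(0,\delta)$ there are a polynomial $v$ and constants
$\alpha,\beta,\gamma>0$ such that, for all $x\in B_r$,
\begin{gather*}
    \alpha|x|^2\le v(x)\le\beta|x|^2,\\
    \nabla v(x)^Tf(x)\le-2\lambda v(x)\le-\gamma|x|^2.
\end{gather*}
Moreover, $v$ is a sum of $n$ squares of polynomials.
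\end{thm}

\begin{proof}
By \eqref{eq:flow} and \eqref{eq:stable}, every $y\in\R^n$ satisfies
$|e^{tA}y|=\lim_{s\downarrow0}|\phi_t(sy)|/s\le\mu e^{-\delta t}|y|$.
Therefore
\[
    Q=\int_0^\infty e^{2\lambda t}e^{tA^T}e^{tA}\,dt
\]
converges and is positive definite. Integrating the derivative of the
integrand gives the Lyapunov equation $A^TQ+QA=-2\lambda Q-I$.

Take $p$ from Proposition~\ref{prop:linear} with $\eta=1/(2\norm{Q})$, and
define
\[
    v=p^TQp=|Q^{1/2}p|^2 .
\]
This is a sum of $n$ squares. Since $a|x|\le|p(x)|\le b|x|$, the bounds on
$v$ hold with $\alpha=a^2/\norm{Q^{-1}}$ and $\beta=b^2\norm{Q}$. On $B_r$
we also have
\begin{align*}
    \nabla v^Tf&=p^T(A^TQ+QA)p+2p^TQ(Dp\,f-Ap)\\
    &\le-2\lambda v-|p|^2+2\eta\norm{Q}\,|p|^2=-2\lambda v .
\end{align*}
The last assertion on the derivative follows with $\gamma=2\lambda\alpha$.
\end{proof}

We close with three remarks. None of them is used in the proof above.

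\begin{rem}
Fewer than $n$ squares never suffice. If $v=|g|^2$ for a polynomial map
$g:\R^n\to\R^m$, the bounds on $v$ force $g(0)=0$ and
$|Dg(0)y|^2\ge\alpha|y|^2$ for all $y$. Hence $m\ge n$.
\end{rem}

\begin{rem}
In polynomial optimization $f$ is itself polynomial, and then $p$ can be
written down without the Weierstrass theorem. Let $E(x)=x+(T/N)f(x)$, and
let $E^k$ denote its $k$th iterate. By the chain rule, the pairs
$(E^k(x),D(E^k)(x))$ are the Euler iterates for the system $\dot y=f(y)$,
$\dot M=Df(y)M$, started at $(x,I)$. Convergence of Euler's method gives
$D(E^N)\to D\phi_T$ uniformly on $B_r$ as $N\to\infty$. Since $E^N(0)=0$,
the map $E^N$ satisfies the conclusion of Lemma~\ref{lem:approx} for large
$N$. Thus one may take $v=(E^N)^TQE^N$. Repeated substitution of an Euler
step into a Lyapunov function goes back to Chiang and Thorp~\cite{chiang}.
\end{rem}

\begin{rem}
On the way to his theorem, Peet~\cite{peet} shows that a \emph{given} smooth
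Lyapunov function $V$ can be replaced by a polynomial with an arbitrarily
small loss in $\alpha$, $\beta$ and $\gamma$. Here the inequalities are
required on a subset of a cube $K=[-r,r]^n$, the field $f$ is bounded on
$K$, and the smoothness assumption implies $V\in C^3(K)$. Our proof bypasses
this statement, but it follows from the same standard averaging argument.

The functions $V(\theta x)$ with $0<\theta<1$ are $C^3$ near $K$ and tend to
$V$ in $C^3(K)$ as $\theta\to1$. For each of them, \eqref{eq:parts} holds on
$K$ with $\partial_i$ replaced by any derivative of order at most three.
Hence there are polynomials $u_k\to V$ in $C^3(K)$. Subtract from $u_k$ the
second-order Taylor polynomial of $u_k-V$ at the origin. This preserves the
convergence, and Taylor's theorem then gives
\[
    |u_k(x)-V(x)|+|\nabla u_k(x)-\nabla V(x)|\le\epsilon_k|x|^2
    \qquad\text{on } K,
\]
with $\epsilon_k\to0$. Replacing $V$ by $u_k$ therefore costs at most
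$\epsilon_k$ in $\alpha$ and $\beta$, and at most $\epsilon_k\sup_K|f|$ in
$\gamma$.
\end{rem}

\section{Conclusion}

We have shown that the existence of polynomial Lyapunov functions on bounded
regions follows from Lyapunov's linearization argument after one
substitution. The solution map at a single large time makes the system
nearly linear on the whole ball, and a polynomial approximation which fixes
the origin retains this property. One continuous derivative of the vector
field is enough, and the Lyapunov function obtained is a sum of the smallest
possible number of squares. For bounds on the degree, which this proof does
not supply, see~\cite{pp12,zhao}.

\end{document}
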